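\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\poly}{poly}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\def\defn#1{\textit{\textbf{\boldmath #1}}}

\title{Shortest Paths and Geodesic Centers in CAT(0) Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm to find a shortest path, up to an additive error $\eps$, in any CAT(0) simplicial complex of dimension at most three. Its run time is polynomial in the input size and $\log(1/\eps)$, whatever the shapes of the simplices. Without the CAT(0) condition the problem is NP-hard.

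For a CAT(0) complex of arbitrary dimension with $n$ maximal simplices, we give an algorithm whose run time is $n^{O(\log n)}$ times such a polynomial. Both bounds extend to finding the geodesic center of a set of points or convex subcomplexes.
\end{abstract}

\section{Introduction}

Suppose a robot must travel between two points of a space that is built by gluing Euclidean tetrahedra together. It may have exponentially many locally shortest routes to choose from, and picking the best one is NP-hard. Now suppose you are promised that any two points are joined by just \emph{one} locally shortest route, as they are in a simple polygon. The polyhedral spaces with this property are the complexes of global non-positive curvature, or \defn{CAT(0) complexes}. Does the promise make the route easy to find? We show that it does.

Shortest paths in three dimensions have been studied since the 1980s. Among polyhedral obstacles there are approximation algorithms with run time polynomial in $1/\eps$~\cite{papadimitriou,clarkson}, but Canny and Reif~\cite{cannyreif} proved that a run time polynomial in $\log(1/\eps)$ would imply P\,=\,NP. Mitchell and Sharir~\cite{mitchellsharir} extended the hardness to axis-aligned boxes. Ghrist and LaValle~\cite{ghristlavalle} observed that these latter instances are not CAT(0), and Hayashi~\cite{hayashi} singles out the CAT(0) condition as a promising answer to the question of what makes a geometric shortest path problem tractable.

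The evidence so far comes from special classes of complexes. When all cells are right-angled, there are polynomial time algorithms for the space of phylogenetic trees~\cite{owenprovan}, for orthant spaces~\cite{mop}, and, following work of Ardila, Owen and Sullivant~\cite{aos}, for all CAT(0) cube complexes~\cite{hayashi}. In two dimensions there are efficient algorithms for rectangular complexes~\cite{chepoimaftuleac} and for planar complexes~\cite{maftuleac}. Lubiw, Maftuleac and Owen~\cite{lmo} unify these two cases in their study of general 2D CAT(0) complexes.

The closest general result is Hayashi's curve-shortening method~\cite{hayashi}, which works in any CAT(0) space. It needs an oracle for geodesics of length at most some $D$, and the number of calls is polynomial in the length of the initial path divided by $D$. For unit cubes one can take $D$ constant. For arbitrary simplices, the scale at which the problem becomes local may be exponentially small, and the oracle still has to be supplied. We know of no earlier polynomial bound in dimension three, and of no subexponential bound in general.

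Our starting point is work on centers. Pollack, Sharir and Rote~\cite{psr} used the convexity of geodesic distance to find the center of a simple polygon. Lubiw and Naredla~\cite{ln} extended the convexity to distances to half-polygons, and so found the visibility center. In their algorithm, convexity and an oracle are used to shrink a search region until each distance function has a simple formula there, and what remains is a Euclidean convex problem. For centers in CAT(0) cube complexes, Goodwin et al.~\cite{goodwin} likewise solve Euclidean convex problems, one cell at a time. All of these algorithms take shortest paths as given. We use convexity to compute the shortest paths themselves, and our three-dimensional algorithm also shrinks search regions.

\paragraph*{Our Results}
Let $X$ be a CAT(0) simplicial complex with $n$ maximal simplices, let $d$ be its geodesic distance, and let $N$ be the bit length of the whole input. An error parameter $0<\eps<1/2$ is natural here, since even in cube complexes the bends of a geodesic need not be expressible by radicals~\cite{aos}.

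\begin{theorem}\label{thm:three}
If $X$ has dimension at most three, then for any points $p,q\in X$ a path from $p$ to $q$ of length at most $d(p,q)+\eps$ can be found in deterministic time $\poly(N,\log(1/\eps))$.
\end{theorem}

The complex need not be a manifold, and need not embed in $\R^3$. In higher dimensions we fall short of polynomial time, but we come close enough to rule out NP-hardness unless all of NP has quasi-polynomial algorithms.

\begin{theorem}\label{thm:any}
If the dimension of $X$ is part of the input, such a path can be found in deterministic time $n^{O(\log n)}\poly(N,\log(1/\eps))$.
\end{theorem}

Given sites $H_1,\dots,H_k$, each a point or a geodesically convex subcomplex, a \defn{geodesic center} is a point $x$ that minimizes the \defn{radius} $\max_i d(x,H_i)$. The half-polygons of~\cite{ln} are sites of this kind in a suitably triangulated polygon.

\begin{theorem}\label{thm:center}
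A point whose radius is within $\eps$ of the minimum can be found within the time bound of Theorem~\ref{thm:three} in dimension at most three, and of Theorem~\ref{thm:any} in general.
\end{theorem}

Convexity enters in two ways. First, a convex combination of upper bounds on distances is again an upper bound, even when the bounds come from paths through different simplices. So we never have to choose among exponentially many routes: we take their convex hull. Second, near the shortest path the convex functions $d(p,\cdot)$ and $d(\cdot,q)$ have an almost constant sum, so both are almost affine. Knowing these affine functions roughly tells us which small part of each convex hull to keep, and this lets us compute them more accurately.

Section~\ref{sec:reduce} reduces all three theorems to computing the number $d(p,q)$. Section~\ref{sec:three} does this in three dimensions, and Section~\ref{sec:any} does it in general.

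\section{Preliminaries}\label{sec:prelim}

The complex $X$ is given by a list of its maximal simplices and a rational squared length for each edge, making every simplex a non-degenerate Euclidean simplex. Points are given by rational barycentric coordinates. For $x,y$ in a common simplex, $|xy|$ is their Euclidean distance. Fix an integer $U\ge1$, with $\log U=\poly(N)$, that bounds the diameter of $X$.

The complex is \defn{CAT(0)} if any two points on a geodesic triangle are at most as far apart as the corresponding points on the plane triangle with the same side lengths. We assume this and do not test it. We use three standard consequences~\cite[II.1.4, II.1.7, II.2.2, II.2.5]{bh}.
\begin{enumerate}
\item[(C1)] Shortest paths (\defn{geodesics}) are unique, and a locally shortest path is shortest.
\item[(C2)] If two points move along geodesics at constant speeds, their distance is a convex function of time. So is the distance from one such point to a closed geodesically convex set.
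\item[(C3)] If geodesics of lengths $s$ and $t$ leave a point at angle $\varphi$, their other ends are at distance at least $(s^2+t^2-2st\cos\varphi)^{1/2}$.
\end{enumerate}

\begin{lemma}\label{lem:convex}
Every segment in a simplex is a geodesic, and $d$ is a convex function on $\sigma\times\tau$ for all simplices $\sigma,\tau$. A geodesic of positive length consists of $k\le n$ segments lying in distinct maximal simplices $\sigma_1,\dots,\sigma_k$, where for $i\ge2$ the $i$th segment ends outside $\sigma_{i-1}$.
\end{lemma}
\begin{proof}
A segment in the interior of a maximal simplex is locally shortest, and every other segment is a limit of such segments. With (C1) and (C2) this gives the first sentence. By uniqueness, a geodesic meets each simplex in a closed segment or not at all. From the current point, choose a maximal simplex in which the geodesic continues, follow the geodesic to its last point in that simplex, and repeat.
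\end{proof}

An \defn{LP description} of a polyhedron is a rational linear system whose solution set projects onto it. We need three tools from optimization.
\begin{enumerate}
\item[(T1)] For each simplex and each $\zeta>0$ there is a function $|xy|'$ with $|xy|-\zeta\le|xy|'\le|xy|$ whose epigraph has an LP description computable in time $\poly(N,\log(1/\zeta))$. This is the polyhedral approximation of the Euclidean norm by Ben-Tal and Nemirovski~\cite{btn}; see~\cite{kocuk} for rational coefficients.
\item[(T2)] Given LP descriptions of non-empty polytopes, one can write down an LP description of the convex hull of their union. Its number of variables and constraints is linear in the total for the given descriptions, and it uses only their coefficients and $\pm1$~\cite{balas}.
\item[(T3)] A convex $\kappa$-Lipschitz function on the standard $k$-simplex can be minimized to within $\eps$ in time $\poly(k,\log(2+\kappa),\log(1/\eps))$, given an oracle that evaluates it at rational points to any requested accuracy~\cite[Section 4.3]{gls}.
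\end{enumerate}

\section{Reducing Paths and Centers to Distances}\label{sec:reduce}

Our distance algorithms take convex hulls, so they certify that a short path exists without exhibiting it. In this section we show that the value is all we need.

\begin{proposition}\label{prop:reduce}
Given an oracle that computes $d$ to any requested accuracy, the paths of Theorems~\ref{thm:three} and~\ref{thm:any} and the center of Theorem~\ref{thm:center} can be found in time $\poly(N,\log(1/\eps))$.
\end{proposition}
\begin{proof}
For the center, evaluate $d(x,H_i)$ by applying (T3) to each maximal simplex of $H_i$. The radius is convex on each simplex by (C2), so we minimize it over each maximal simplex of $X$ by (T3) and keep the best answer.

For the path, assume $p\ne q$. Write $f=d(p,\cdot)$, $g=d(\cdot,q)$, $L=d(p,q)$ and $\Delta=f+g-L$, and let $\gamma:[0,L]\to X$ be the geodesic. Let $\theta\le1$ be a small parameter and put $\rho=2U\sqrt\theta$. In each maximal simplex $\sigma$ find a point $v_\sigma$ that minimizes $f+(1+\theta)g$ to within $\theta^2$. Assign it the time $t_\sigma=\max\{0,L-g(v_\sigma)\}$.

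Suppose $\sigma$ contains $\gamma(s)$. Then $\Delta(v_\sigma)+\theta g(v_\sigma)\le\theta(L-s)+\theta^2$. Hence $\Delta(v_\sigma)\le2\theta U$, and
\begin{equation}\label{eq:track}
t_\sigma\ge s-\theta,\qquad d(v_\sigma,\gamma(t_\sigma))\le\rho .
\end{equation}
To check the second inequality, evaluate $f,g,\Delta$ at $v_\sigma$. If $g>L$ the distance is $f\le\Delta$. Otherwise the plane triangle for $p,q,v_\sigma$ bounds its square by $(g/L)(f^2-(L-g)^2)\le2U\Delta$.

Make a graph whose nodes are the pairs $(v_\sigma,\sigma)$, together with $p$ and $q$, each paired with a maximal simplex containing it. If $v$ has positive barycentric weight on some vertex of $\tau$, join $(v,\sigma)$ to $(v',\tau)$ by the path $v,v^-,v'$. Here $v^-\in\sigma\cap\tau$ is obtained from $v$ by deleting its weights outside $\tau$ and renormalizing. Every sum of barycentric coordinates is $\kappa$-Lipschitz on $X$ for some $\kappa\ge1$ with $\log\kappa=\poly(N)$, so the deleted weight is at most $\kappa\,d(v,\tau)$. Thus the arc exists when $\kappa\,d(v,\tau)<1$, and its length is at most $d(v,v')+2\kappa U\,d(v,\tau)$.

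Assume $2\kappa\rho<1$, and start at $p$ with time $0$. From a node $v$ of time $t<L-2\theta$, go to the node of a simplex $\tau$ containing $\gamma(t+2\theta)$. If instead $t\ge L-2\theta$, go to $q$. In both cases $d(v,\tau)\le\rho+2\theta\le2\rho$. By~\eqref{eq:track} the times increase strictly before the final step, so we reach $q$ after at most $n+1$ arcs, with total length at most $L+(n+1)(2+4\kappa U)\rho$. Choose $\theta$ to make this at most $L+\eps/2$, and run Dijkstra's algorithm with sufficiently accurate arc lengths.
\end{proof}

\section{Distances in Three Dimensions}\label{sec:three}

In this section $X$ has dimension at most three, and a \defn{face} is a vertex, edge or triangle. Two stellar subdivisions make $p$ and $q$ vertices. They keep the squared lengths rational and increase $n$ by a constant factor. As above, let $f=d(p,\cdot)$, $g=d(\cdot,q)$ and $L=d(p,q)$. The \defn{detour} of a point is $\Delta=f+g-L\ge0$. The \defn{search region} of a face $F$ at tolerance $\delta$ is the convex set
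\[
C_F(\delta)=\{z\in F:\Delta(z)\le\delta\}.
\]

\begin{observation}\label{obs:affine}
On each face there is an affine function $a^*$ with $0\le f-a^*\le\Delta$. The same holds for $g$.
\end{observation}

Indeed, the convex function $f$ lies above the concave function $L-g$, so some affine function separates them. Our algorithm maintains rough versions of the search regions and of these affine functions.

Let $K=72$. A \defn{$\delta$-guide} gives, for each face $F$, a \defn{box} $R_F$ (a point, segment or parallelogram in the affine hull of $F$) and two affine functions $a_F,b_F$. Whenever $C_F(\delta)\neq\emptyset$ we require:
\begin{enumerate}
\item[(G1)] $C_F(\delta)\subseteq R_F$ and $\vol R_F\le K\vol C_F(2\delta)$, with volume taken in the dimension of $F$;
\item[(G2)] $|a_F-f|\le K\delta$ and $|b_F-g|\le K\delta$ on $C_F(\delta)$.
\end{enumerate}

The algorithm has two parts.

\medskip\noindent{\bf \S~\ref{sec:oracle} A Distance Oracle for the Search Regions.} Given a $\delta$-guide, evaluate $f$ and $g$ at a point of small detour with error much smaller than $\delta$.
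\begin{enumerate}
\item Show that some almost shortest path goes from edge to edge through roomy corridors.
\item Show that in a roomy corridor the guide locates the path up to a polynomial factor.
\item Replace a convex set by a small sketch that keeps its deep points.
\item Propagate sketches by dynamic programming, first through corridors and then between edges.
\end{enumerate}

\noindent{\bf \S~\ref{sec:shrink} Shrinking the Search Regions.} Use the oracle to turn a $\delta$-guide into a $(\delta/8)$-guide.

\subsection{A Distance Oracle for the Search Regions}\label{sec:oracle}

\begin{lemma}\label{lem:oracle}
Given a $\delta$-guide with $\delta\le2U$ and a rational point $w$ of a face, we can compute in polynomial time a value $\tilde f(w)\ge f(w)$, possibly infinite, such that $\tilde f(w)\le f(w)+\delta/100$ whenever $\Delta(w)\le\delta/2$. The same holds for $g$.
\end{lemma}

By symmetry we only treat $f$, and we assume $w\ne p$. Put
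\[
\eta=\frac{\delta}{500n},\qquad \Lambda=(2K+1)\delta=O(n\eta),\qquad M=\lceil U/\eta\rceil .
\]
A \defn{station} is a vertex, an edge, or the set $\{w\}$. The last of these inherits $a$ and $b$ from a face containing $w$. Each edge carries $M+1$ evenly spaced \defn{marks}, including its ends, which we identify with the integers $0,\dots,M$. Consecutive marks are at most $\eta$ apart. A one-point station is its own mark. There may be exponentially many marks, and we never list them.

\subsubsection{Pinning the Path to Edges}

A \defn{corridor} consists of marks $x,y$ on stations $e,e'$, and distinct maximal simplices $\sigma_0\supseteq e,\ \sigma_1,\dots,\ \sigma_r\supseteq e'$, such that each $T_i=\sigma_{i-1}\cap\sigma_i$ is a triangle and $T_i\ne T_{i+1}$. A path in the corridor is a polygonal path $x=z_0,z_1,\dots,z_r,z_{r+1}=y$ with $z_i\in T_i$. The \defn{length} $\lambda$ of the corridor is the least length of such a path.

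The corridor is \defn{roomy} if $x\notin T_1$, $y\notin T_r$, and every path in it of length at most $\lambda+\eta$ has each $z_i$ in the relative interior of $T_i$. A corridor with $r=0$ counts as roomy.

\begin{lemma}\label{lem:pin}
There are marks $p=x_0,x_1,\dots,x_m=w$ on stations $e_0,\dots,e_m=\{w\}$, with $m\le n$, and roomy corridors from $x_{j-1}$ to $x_j$ whose lengths satisfy $\sum_j\lambda_j\le f(w)+2n\eta$.
\end{lemma}
\begin{proof}
Decompose the geodesic from $p$ to $w$ as in Lemma~\ref{lem:convex}. Its breakpoints lie in the faces $\sigma_i\cap\sigma_{i+1}$, and consecutive faces are different. If such a face is a vertex or an edge, pin the breakpoint to its nearest mark. This costs at most $\eta$. The pinned points cut the sequence of simplices into corridors.

Suppose one of these corridors has a path of length at most $\lambda+\eta$ with some $z_i$ on an edge of $T_i$. Pin that breakpoint to the mark of this edge nearest to $z_i$. This splits the corridor into two, of total length at most $\lambda+2\eta$. Repeat as long as possible. The sequence of simplices never changes and each breakpoint is pinned at most once, which gives the bounds on $m$ and on the total length.

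It remains to check the ends of each final corridor. The mark $x$ is a vertex or lies on an edge. So if $x\in T_1$ then $x$ is on the boundary of $T_1$, and taking $z_1=x$ does not lengthen a shortest path, which means we could pin again. The same argument applies to $y$, except in the last corridor, where $w\notin T_r$ by Lemma~\ref{lem:convex}.
\end{proof}

These corridors are used only in the analysis. The algorithm does not know them.

\subsubsection{The Shape of a Roomy Corridor}

Fix a corridor from Lemma~\ref{lem:pin} with $r\ge1$. Its simplices are tetrahedra. Unfold them into $\R^3$, placing $\sigma_{i-1}$ and $\sigma_i$ on opposite sides of the plane $\Pi_i$ of $T_i$. (Tetrahedra that are not consecutive may overlap.) We write $\|\cdot\|$ for the norm in the unfolding.

A \defn{schedule} is a path in the corridor together with times $t_0=0,t_1,\dots,t_{r+1}=\lambda+\eta$ such that $t_{i+1}-t_i\ge|z_iz_{i+1}|$ for all $i$. The schedules form a convex set $\cal S$. Let $Z_i$ be the set of all pairs $(z_i,t_i)$ that occur in schedules.

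\begin{lemma}\label{lem:flat}
The shortest path in the corridor unfolds to the segment $xy$, and
\[
Z_i=\{(z,t)\in\Pi_i\times\R:\ \|z-x\|\le t\le\lambda+\eta-\|z-y\|\}.
\]
Furthermore, $d(x,z)\ge\|z-x\|$ and $d(y,z)\ge\|z-y\|$ for all $z\in T_i$.
\end{lemma}
\begin{proof}
In a path of length at most $\lambda+\eta$, roominess puts $z_{i-1}$ and $z_{i+1}$ outside $T_i$, and so strictly on opposite sides of $\Pi_i$. Let $z_i^*$ be the points of a shortest path. Since $z_i^*$ is interior to $T_i$, it minimizes the sum of the distances to its two neighbours over all of $\Pi_i$. So the path is straight at $z_i^*$.

The set $Z_i$ is clearly contained in the displayed set. For the converse, consider the convex set of points $z\in\Pi_i$ with $\|z-x\|+\|z-y\|\le\lambda+\eta$. Call $z$ good if the broken line $xzy$ is the unfolding of a path in the corridor with $z_i=z$. The point $z_i^*$ is good, and the good points form a closed set by compactness. They also form a relatively open set, because such a broken line meets the triangles transversally, at interior points, and in strict order. So every point is good, and the formula follows.

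Near $z_i^*$ the complex is a union of half-spaces glued along $\Pi_i$. Folding all but the half-space of $\sigma_{i-1}$ onto that of $\sigma_i$ does not increase lengths. Hence the straight path is locally shortest in $X$, and $d(x,z_i^*)=\|z_i^*-x\|$ by (C1). The geodesics from $z_i^*$ to $x$ and to $z\in T_i$ both start in $\sigma_{i-1}$, so they make the same angle as in the unfolding. Now apply (C3). The argument for $y$ is the same.
\end{proof}

A \defn{scale} is a number $\ell=2^j\eta\le6U$ with $j\ge0$ an integer. For a station $e$, a triangle $T$ and a scale $\ell$, define the \defn{window}
\[
W(e,T,\ell)=\{(x,z,t)\in e\times T\times[0,\ell]:\ |t-a_T(z)+a_e(x)|\le\Lambda\}.
\]
Windows are known to the algorithm. The next lemma says that, for the right scale, the achievable part of a window is only polynomially larger than the unknown set $Z_i$. Call $i$ \defn{early} if $\|z_i^*-x\|\le\lambda/2$, and \defn{late} otherwise.

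\begin{lemma}\label{lem:ball}
Suppose $\Delta(w)\le\delta/2$ and $i$ is early. There are a scale $\ell$, a point $o_i$, and a convex set $B_i=-B_i$ such that
\begin{enumerate}
\item $\{x\}\times Z_i\subseteq W(e,T_i,\ell)$;
\item $o_i+B_i\subseteq Z_i$;
\item if $(x,z,t)\in W(e,T_i,\ell)$ and $t\ge d(x,z)-\eta$, then $(z,t)\in o_i+c_0n^2B_i$,
\end{enumerate}
where $c_0$ is an absolute constant. For late $i$ the same holds with $y,e',b$ in place of $x,e,a$, and with time reversed by $t\mapsto\lambda+\eta-t$.
\end{lemma}
\begin{proof}
We prove the three parts in turn for early $i$. The late case is symmetric.

\emph{Part 1.} Follow the earlier corridors, then any schedule of this corridor, then the later corridors, and finally the geodesic from $w$ to $q$. This is a trip from $p$ to $q$ at speed at most one, of duration $\Theta\le L+\delta/2+(2n+1)\eta\le L+\delta$. If it visits $v$ at time $s$, then $f(v)\le s$ and $g(v)\le\Theta-s$. Therefore
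\begin{equation}\label{eq:trip}
\Delta(v)\le\delta,\qquad 0\le s-f(v)\le\delta,\qquad 0\le\Theta-s-g(v)\le\delta .
\end{equation}
Applying this and (G2) at $x$ and at $z$ gives $|t-a_{T_i}(z)+a_e(x)|\le\Lambda$ for all $(z,t)\in Z_i$.

The largest time $t_{\max}$ in $Z_i$ satisfies $\eta\le t_{\max}\le\lambda+\eta\le3U$. Choose the scale with $\ell/2<t_{\max}\le\ell$. Part 1 follows.

\emph{Part 2.} Let $u=(y-x)/\lambda$. Write $z-x=hu+z^\perp$ with $z^\perp$ orthogonal to $u$, and put $\mu=t-h$. By Lemma~\ref{lem:flat}, $0\le\mu\le\eta$ on $Z_i$. For a small absolute constant $c$, let $B_i$ consist of the displacements within $\Pi_i\times\R$ that change $h$ by at most $c\ell$, change $z^\perp$ by at most $c\sqrt{\ell\eta}$, and change $\mu$ by at most $c\eta$.

Let $o_i$ be the midpoint of $(z_i^*,\|z_i^*-x\|+\eta/2)$ and a point of $Z_i$ with time $t_{\max}$. By convexity, both inequalities defining $Z_i$ have slack at least $\eta/4$ at $o_i$. The time $t$ of $o_i$ is at least $\ell/4$. Since $i$ is early, we also have $\lambda+\eta-t\ge(\lambda+\eta)/4\ge\ell/8$.

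For $t>0$, the inequality $\|z-x\|\le t$ says that
\[
t^2-\|z-x\|^2=\mu(2t-\mu)-\|z^\perp\|^2
\]
is non-negative. At $o_i$ this quantity is at least $t\eta/4$. Also at $o_i$ we have $0\le\mu\le\eta\le\ell\le8t$ and $\|z^\perp\|^2\le2t\eta$. So a displacement in $B_i$ changes $t$ by $O(ct)$ and changes the quantity by $O(ct\eta)$. For small $c$ both stay positive. The inequality involving $y$ is handled in the same way, with $t$ and $\mu$ replaced by $\lambda+\eta-t$ and $\eta-\mu$.

\emph{Part 3.} By Lemma~\ref{lem:flat}, $\|z-x\|\le t+\eta\le2\ell$, so $|h|\le2\ell$. Put $\Gamma=1+\|z^\perp\|/\sqrt{\ell\eta}$. Then $z$ lies in the projection of $o_i+O(\Gamma)B_i$ to $\Pi_i$.

Consider the affine function $\psi(z)=a_{T_i}(z)-a_e(x)-h$. The window condition reads $|\mu-\psi(z)|\le\Lambda$. By Parts 1 and 2, $|\psi|\le\Lambda+\eta$ on the projection of $o_i+B_i$. Since $\psi$ is affine, $|\psi(z)|=O(\Gamma\Lambda)$, and so $|\mu|=O(\Gamma n\eta)$. On the other hand,
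\[
\|z^\perp\|^2\le(t+\eta)^2-h^2\le4\ell(\mu+\eta).
\]
Together these give $(\Gamma-1)^2=O(\Gamma n)$. Thus $\Gamma=O(n)$ and $|\mu|=O(n^2\eta)$, as required.
\end{proof}

\subsubsection{Sketching a Convex Set}

Approximating a convex body from inside by a few grid points is a standard technique (see~\cite{ahv}), and so is thinning convex value functions in a dynamic program~\cite{halman}. We need a version that loses nothing in one distinguished coordinate.

Let $Q\subseteq[0,M]\times\R^k$ be a polytope, with $k\le3$, and write $Q_x=\{v:(x,v)\in Q\}$. For $0<\alpha\le1$, call $(x,v)\in Q$ \defn{deep} if $x$ is an integer and $v+\alpha(Q_x-Q_x)\subseteq Q_x$.

\begin{lemma}\label{lem:sketch}
From an LP description of $Q$ we can compute, in time polynomial in its size, $\log M$ and $1/\alpha$, a set of $O(\alpha^{-4}\log(2M))$ points of $Q$ with integer first coordinates whose convex hull contains every deep point.
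\end{lemma}
\begin{proof}
Put $\beta=\alpha/4$. Let $j_0\le j_1$ be the extreme integers with non-empty slices; if there are none, return the empty set. Choose $O(\beta^{-1}\log(2M))$ sample integers, including $j_0$ and $j_1$, so that consecutive samples $j<j'$ satisfy $j'=j+1$ or $j'-j\le\beta\min\{j-j_0,\,j_1-j'\}$.

For each sample $j$, find the affine hull of $Q_j$. In that hull, find affine coordinates in which $Q_j$ contains the unit ball about a point $m_j$ and has constant diameter~\cite[Section 4.6]{gls}. Keep the $O(\beta^{-3})$ points of $Q_j$ on a grid of spacing $\beta/2$. Each point of $(1-\beta)Q_j+\beta m_j$ has its whole grid cell inside $Q_j$, so it lies in the hull of the points we keep.

We claim that for every integer $x\in[j_0,j_1]$, the slice at $x$ of the hull of all kept points contains $(1-\nu)Q_x+\nu v_0$ for some $v_0\in Q_x$ and $0<\nu\le2\beta$. We have just shown this for samples. Otherwise let $j<x<j'$ be the neighbouring samples, and fix points $P_0,P_1\in Q$ with first coordinates $j_0,j_1$. Take any $(x,v')\in Q$. Moving it a fraction $(x-j)/(x-j_0)\le\beta$ of the way to $P_0$ brings it to slice $j$. Moving it a further fraction $\beta$ of the way to $(j,m_j)$ brings it into the hull. Do the same with $P_1$ and $j'$, and take the convex combination of the two results that has first coordinate $x$. This point has the form $(1-\nu)(x,v')+\nu(x,v_0)$, where $\nu\le2\beta$ and $(x,v_0)\in Q$ do not depend on $v'$. This proves the claim.

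If $(x,v)$ is deep, then $v'=v+\frac{\nu}{1-\nu}(v-v_0)$ lies in $Q_x$, because $\frac{\nu}{1-\nu}\le\alpha$. Since $v=(1-\nu)v'+\nu v_0$, the hull contains $(x,v)$.
\end{proof}

Fix $\alpha=\Theta(n^{-4})$ small enough that $2c_0n^4\alpha\le1$ and $2\Lambda\alpha\le\eta$, and put $\zeta=\eta/(8n^2)$. We apply the lemma to sets of triples $(x,z,t)$ and of pairs $(x,t)$, where $x$ lies on a station and $z$ in a triangle.

To keep the numbers short we round outwards. Subdivide each triangle regularly into triangles of diameter at most $\zeta$, subdivide time at the multiples of $\zeta$, and replace each point produced by the lemma with the at most six corners of its cell, leaving $x$ unchanged. The convex hull of the resulting points is the \defn{sketch} of $Q$. It contains all deep points of $Q$.

\subsubsection{Propagating the Sketches}

We now prove Lemma~\ref{lem:oracle}. The algorithm has two stages, both using the approximate lengths $|\cdot|'$ of (T1).

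\medskip\noindent{\bf Stage 1: from a station to the triangles.}
For each station $e$ we compute \defn{forward tables}. A table \defn{on $F$} is a polytope in $e\times F\times\R$. Round $0$ has a single table $\{(x,x,0):x\in e\}$, on $F=e$. Each round $i=1,\dots,n$ has one table for each triangle $T$ and scale $\ell$. It is the sketch of
\[
Q=\conv\bigcup_A\big\{(x,z',t')\in W(e,T,\ell):\ t'\ge t+|zz'|'\text{ for some }(x,z,t)\in A\big\},
\]
where $A$ ranges over the tables of round $i-1$ on those $F$ that lie in a common simplex with $T$. The \defn{backward tables} are defined in the same way, with $b$ in place of $a$ in the windows.

\medskip\noindent{\bf Stage 2: from station to station.}
We compute \defn{arrival sets} $E^j_e\subseteq e\times\R$. Let $E^0_{\{p\}}=\{(p,0)\}$ and let the other sets $E^0_e$ be empty. For $j=1,\dots,n$, the set $E^j_{e'}$ is the sketch of the convex hull of all $(y,t)\in e'\times\R$ such that $|t-a_{e'}(y)|\le\Lambda$ and
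\[
t\ge s+t_1+|zz'|'+t_2\quad\text{for some}\quad(x,s)\in E^{j-1}_e,\ \ (x,z,t_1)\in A,\ \ (y,z',t_2)\in A'.
\]
Here $e$ is any station, $A$ is a forward table of $e$ on some $F$, and $A'$ is a backward table of $e'$ on some $F'$. The tables may come from any rounds, and $F,F'$ must lie in a common simplex. We return as $\tilde f(w)$ the least time in any $E^j_{\{w\}}$, plus $\eta$.

\medskip\noindent{\bf Run time.}
There are polynomially many tables and arrival sets. Each is the hull of polynomially many points of polynomial bit length, and these bounds do not grow from round to round. By (T1) and (T2), every set that we sketch has an LP description of polynomial size. So the run time is polynomial.

\begin{claim}\label{claim:sound}
Every triple in a table, or in a set $Q$ of Stage 1, satisfies $t\ge d(x,z)-3n\zeta\ge d(x,z)-\eta$. Furthermore, $\tilde f(w)\ge f(w)$.
\end{claim}
\begin{proof}
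We show by induction that $t\ge d(x,z)-3i\zeta$ in round $i$. Appending a segment loses at most $\zeta$, by the triangle inequality. Taking the convex hull loses nothing, because $d$ is convex on $e\times T$ by Lemma~\ref{lem:convex}. Rounding loses at most $2\zeta$.

Similarly, $f$ is convex on each station, so a round of Stage 2 loses at most $6n\zeta+2\zeta\le8n\zeta$ in the inequality $t\ge f(y)$. The total loss is at most $8n^2\zeta=\eta$.
\end{proof}

From now on suppose that $\Delta(w)\le\delta/2$.

\begin{claim}\label{claim:cross}
For each corridor of Lemma~\ref{lem:pin} there are triples $(x,z,t_1)$ and $(y,z',t_2)$, in a pair of tables that Stage 2 combines, with $t_1+|zz'|+t_2\le\lambda+\eta$.
\end{claim}
\begin{proof}
If $r=0$, use the tables of round $0$. Otherwise choose, for each $i=1,\dots,r$, a schedule through the point $o_i$ of Lemma~\ref{lem:ball}. Let $\xi$ be the average of these $r$ schedules, with entries $\xi_i=(\bar z_i,\bar t_i)$. By convexity, $\xi_i+B_i/r\subseteq Z_i$. For $0\le\theta\le1$ put $Z_i(\theta)=\xi_i+\theta(Z_i-\xi_i)$. This is the set of $i$th entries of the schedules in $\xi+\theta({\cal S}-\xi)$. For $\theta\le1-1/r$ we have
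\begin{equation}\label{eq:margin}
Z_i(\theta)+B_i/r^2\subseteq Z_i(\theta+1/r).
\end{equation}

We show by induction on the early indices $i$ that the forward table of round $i$, for $T_i$ and the scale given by Lemma~\ref{lem:ball}, contains $\{x\}\times Z_i(1-i/r)$. Let $Q$ be the set from which this table is sketched, and let $\theta=1-(i-1)/r$. Each point of $Z_i(\theta)$ lies on a schedule whose previous entry is in $Z_{i-1}(\theta)$, or is $(x,0)$ when $i=1$. So induction and Part 1 of Lemma~\ref{lem:ball} give $Z_i(\theta)\subseteq Q_x$. By Claim~\ref{claim:sound} and Part 3,
\[
\alpha(Q_x-Q_x)\subseteq2c_0n^2\alpha B_i\subseteq B_i/r^2 .
\]
By~\eqref{eq:margin}, every point of $\{x\}\times Z_i(1-i/r)$ is therefore deep, and survives in the sketch.

In particular, $(x,\bar z_i,\bar t_i)$ is in a forward table when $i$ is early or $i=0$. Symmetrically, $(y,\bar z_i,\lambda+\eta-\bar t_i)$ is in a backward table when $i$ is late or $i=r+1$. The early indices precede the late ones, so we can take the last index of the first kind and the first index of the second kind. They are consecutive, and the required inequality holds because $\xi$ is a schedule.
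\end{proof}

To finish the proof of Lemma~\ref{lem:oracle}, put $s_j=\sum_{i\le j}(\lambda_i+2\eta)$. Since $f(w)\le f(x_j)+\sum_{i>j}\lambda_i$, Lemma~\ref{lem:pin} gives
\[
f(x_j)\le s_j\le f(x_j)+4n\eta .
\]
We show by induction that $(x_j,s_j)\in E^j_{e_j}$. As in~\eqref{eq:trip} we have $\Delta(x_j)\le\delta$, so by (G2) every $t\in[s_j-\eta,s_j+\eta]$ satisfies $|t-a_{e_j}(x_j)|\le\Lambda$. By induction and Claim~\ref{claim:cross}, all these pairs $(x_j,t)$ belong to the set from which $E^j_{e_j}$ is sketched. The slice of that set at $x_j$ has length at most $2\Lambda$, and $2\Lambda\alpha\le\eta$, so $(x_j,s_j)$ is deep. This completes the induction. Taking $j=m$ gives $\tilde f(w)\le f(w)+(4n+1)\eta\le f(w)+\delta/100$. \qed

\subsection{Shrinking the Search Regions}\label{sec:shrink}

\begin{lemma}\label{lem:shrink}
A $\delta$-guide can be turned into a $(\delta/8)$-guide with a constant number of oracle calls per face.
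\end{lemma}
\begin{proof}
Compute $\tilde L=\tilde f(q)$, so that $L\le\tilde L\le L+\delta/100$. For each face $F$ lay a regular grid of constant size over $R_F$. \defn{Accept} a grid point $z$ if $z\in F$ and $\tilde f(z)+\tilde g(z)\le\tilde L+\delta/5$. By Lemma~\ref{lem:oracle}, every accepted point lies in $C_F(\delta/4)$, and every grid point in $C:=C_F(\delta/6)$ is accepted.

If the accepted points do not span the affine hull of $F$, leave the data of $F$ unchanged. Otherwise let $S$ be a simplex of maximum volume on the accepted points. The new functions $a_F,b_F$ interpolate $\tilde f,\tilde g$ at the corners of $S$. For the new box, take barycentric coordinates with respect to $S$, drop one of them, and restrict the others to $[-3,3]$.

To verify (G1) and (G2), put $\delta'=\delta/8$ and suppose there is a point $z_0\in C_F(\delta')$. Then $C$ has positive volume. By convexity, shrinking $C_F(2\delta)$ by a factor of $45$ about $z_0$ puts it inside $C$. So by the old (G1), $C$ fills at least a fraction $1/(45^2K)$ of $R_F$. In coordinates where $R_F$ is a unit segment or square, $C$ therefore contains a ball of constant radius about some point $z_1$. If the grid is fine enough, each point of $(C+z_1)/2$ has its whole grid cell in $C$, and so lies in the hull of the accepted points. In particular $S$ exists. (When $F$ is a vertex all of this is trivial.)

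Since $S$ has maximum volume, the barycentric coordinates of the accepted points lie in $[-1,1]$. Writing $z=2\cdot\frac{z+z_1}{2}-z_1$ shows that the coordinates of every $z\in C$ lie in $[-3,3]$. So the new box contains $C\supseteq C_F(\delta')$. Its volume is at most $72\vol S$, and $S\subseteq C_F(2\delta')$. This proves (G1).

Let $a^*$ be as in Observation~\ref{obs:affine}. At the corners of $S$ we have $|a_F-a^*|\le\delta/4+\delta/100\le3\delta'$. Both functions are affine, so $|a_F-a^*|\le27\delta'$ on $C$. Hence $|a_F-f|\le28\delta'$ on $C_F(\delta')$. The same argument applies to $b_F$, which proves (G2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
For $\delta=2U$ every search region is a whole face. We get a guide by taking $a_F=b_F=0$, and letting $R_F$ be $F$ itself or, for a triangle, a parallelogram around it of twice the area. Apply Lemma~\ref{lem:shrink} until $K\delta\le\eps$, which takes $O(\log(U/\eps))$ phases. Since $\Delta(q)=0$, condition (G2) at the vertex $q$ then gives $L$ to within $\eps$.

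In each phase the new grid points and boxes are affine combinations of the old corners with coefficients from a fixed finite set of rationals. Their bit length therefore grows by an additive constant. The values that we interpolate are multiples of $\zeta$ of size $O(U)$. So all guides have polynomial bit length, and $d(p,q)$ is computed in polynomial time. Proposition~\ref{prop:reduce} supplies the path.
\end{proof}

\section{Distances in Any Dimension}\label{sec:any}

In this section we keep the convex hulls exactly, without sketching, and limit their nesting depth by repeated doubling as in Savitch's theorem~\cite{savitch}. Marcucci et al.~\cite{gcs} give a polynomial-size convex relaxation for shortest paths through convex sets, which is not exact in general. Our program is larger, but convexity of $d$ makes it exact up to the error in (T1).

\begin{proof}[Proof of Theorems~\ref{thm:any} and~\ref{thm:center}]
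Use (T1) with $\zeta=\eps/(2n)$. For maximal simplices $\sigma,\tau$ define polytopes in $\sigma\times\tau\times\R$ by
\begin{align*}
D^0_{\sigma\tau}&=\{(x,y,t):\ x\in\sigma,\ y\in\sigma\cap\tau,\ |xy|'\le t\le U\},\\
D^{j+1}_{\sigma\tau}&=\conv\bigcup_{\pi}\{(x,z,s+t):\ (x,y,s)\in D^j_{\sigma\pi},\ (y,z,t)\in D^j_{\pi\tau}\},
\end{align*}
where $\pi$ ranges over the maximal simplices. By the triangle inequality and Lemma~\ref{lem:convex}, every $(x,y,t)\in D^j_{\sigma\tau}$ satisfies $t\ge d(x,y)-2^j\zeta$.

Let $J=\lceil\log_2n\rceil$ and assume $p\ne q$. Decompose the geodesic from $p$ to $q$ as in Lemma~\ref{lem:convex}, and pad it to $2^J$ segments by adding segments of length zero, with $\sigma_i=\sigma_k$ for $i>k$. The ends and length of the $i$th segment form a point of $D^0_{\sigma_i\sigma_{i+1}}$. Combining segments in pairs shows that $(p,q,d(p,q))\in D^J_{\sigma_1\sigma_k}$. So the least $t$ for which $(p,q,t)$ lies in some $D^J_{\sigma\tau}$ is within $\eps$ of $d(p,q)$.

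Build LP descriptions by (T2), discarding empty sets. If those at level $j$ have at most $S_j$ variables and constraints, then $S_{j+1}=O(n(S_j+N))$, and the coefficients do not grow. Thus $S_J=n^{O(\log n)}\poly(N,\log(1/\eps))$, and linear programming finds $d(p,q)$ within the claimed time.

Proposition~\ref{prop:reduce}, applied to this algorithm and to that of Section~\ref{sec:three}, gives both theorems.
\end{proof}

\section{Conclusions}

We showed that non-positive curvature makes shortest paths and geodesic centers computable to any precision in polynomial time in dimension three, where the unrestricted shortest path problem is NP-hard, and in quasi-polynomial time in every dimension. Several questions remain.

Is there a polynomial time algorithm in dimension four? There a path gets pinned to triangles rather than edges. Lemma~\ref{lem:sketch} uses the fact that the marks lie on a line, and we do not know a substitute when they fill a triangle.

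Can the run time in dimension three be made practical? We have not tried to optimize the exponent, and it is large. Finally, our algorithms rely on the promise that the complex is CAT(0). How hard is it to check that promise?

\end{document}
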